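\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{A Lower Bound Theorem for the $\vc\vd$-index of polytopes\\ with at most $2d+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
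Gr\"unbaum conjectured, and Xue proved, that among $d$-polytopes with $d+s\le 2d$ vertices all face numbers are minimized by the $(d-s)$-fold pyramid over a simplicial prism. We prove that this polytope minimizes every coefficient of the $\vc\vd$-index, and we characterize the cases of equality. We also find the coefficientwise minimum of the $\vc\vd$-index over $d$-polytopes with $d+s$ vertices and at least $d+3$ facets, for all $3\le s\le d+1$.
\end{abstract}

\section{Introduction}

The subject of this paper is a strengthening of Gr\"unbaum's lower bound conjecture from face numbers to the $\vc\vd$-index.

Barnette's Lower Bound Theorem \cite{Bar} gives the smallest possible face numbers of a simplicial polytope with a given number of vertices. For general $d$-polytopes with $d+s\le 2d$ vertices, Gr\"unbaum \cite[\S10.2]{Gr} proposed the bound
\[ f_k(P)\ \ge\ \phi_k(d+s,d)=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}. \]
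Pineda-Villavicencio, Ugon and Yost \cite{PUY} settled the case of edges, and Xue \cite{Xue1} proved the full conjecture. She also showed that equality for one $k$ with $1\le k\le d-2$ forces $P$ to be the \emph{triplex} $M(s,d-s)$, the $(d-s)$-fold pyramid over the prism over an $(s-1)$-simplex. Lower bound theorems for face numbers followed for $2d+1$ vertices \cite{PY,Xue2}, for $2d+2$ vertices \cite{PTWY}, and for up to $3d-1$ vertices \cite{PW}. Pineda-Villavicencio, Wang and Yost \cite{PWY} sharpened Xue's bound for polytopes with at least $d+3$ facets.

The $\vc\vd$-index $\Psi(P)$ is a much finer invariant than the $f$-vector. Each flag number, and each entry of the flag $h$-vector, is a nonnegative linear combination of its coefficients. The coefficients themselves are signed sums of flag numbers, so lower bounds on them do not follow from lower bounds on flag numbers. Stanley \cite{St} proved that they are nonnegative. Billera and Ehrenborg \cite{BE} proved that they are minimized by the simplex and, for a given number of vertices, maximized by the cyclic polytope.

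We prove a common strengthening of Xue's theorem and the Billera--Ehrenborg lower bound. All inequalities between polynomials are coefficientwise.

\smallskip\noindent{\bf Theorem \ref{thm:main}} {\em Let $1\le s\le d$ and let $P$ be a $d$-polytope with at least $d+s$ vertices. Then $\Psi(P)\ge\Psi(M(s,d-s))$.}

\smallskip
For $k\ge2$, the \emph{$k$-pentasm} is obtained from $M(2,k-2)$ by cutting off a simple vertex. It has $2k+1$ vertices and $k+3$ facets.

\smallskip\noindent{\bf Theorem \ref{thm:refined}} {\em Let $d\ge3$ and $3\le s\le d+1$, and let $P$ be a $d$-polytope with at least $d+s$ vertices and at least $d+3$ facets. Then $\Psi(P)$ is at least the $\vc\vd$-index of the $(d+1-s)$-fold pyramid over the $(s-1)$-pentasm.}

\smallskip
For face numbers, this specializes to the bound of \cite{PWY} when $s\le d$ and to the pentasm bound of \cite{PY,Xue2} when $s=d+1$. In the case of equality in Theorem \ref{thm:main}, a single coefficient determines the polytope. We exclude only the three coefficients $1$, $f_0-2$ and $f_{d-1}-2$.

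\smallskip\noindent{\bf Theorem \ref{thm:equality}} {\em Let $d\ge4$ and $2\le s\le d$, and let $P$ be a $d$-polytope with $d+s$ vertices. If some monomial other than $\vc^d$, $\vd\vc^{d-2}$, $\vc^{d-2}\vd$ has the same coefficient in $\Psi(P)$ and in $\Psi(M(s,d-s))$, then $P=M(s,d-s)$.}

\smallskip
As in \cite{Xue1}, we study the vertices outside a facet $F$, and as in \cite{BE}, we compare $P$ with the pyramid over $F$. Known decompositions of the $\vc\vd$-index \cite{St,EK,Lee} reduce this comparison to counting the faces that meet $F$ in one of their own facets. The new ingredient is a lower bound on this count (Proposition \ref{prop:key}). To obtain it we take $F$ with as many vertices as possible and grow a forest on the remaining vertices. None of the face number theorems above is used in the proofs of our three theorems.

\section{Background and Preliminaries}

We follow \cite{Gr,Zie} for the basic theory and identify combinatorially equivalent polytopes. The faces of a $d$-polytope $P$ include $\emptyset$ and $P$, and the {\bf rank} of a face $G$ is $\rk G=\dim G+1$. For $G\ne P$, the {\bf quotient} $P/G$ is a polytope of dimension $d-\rk G$ whose face lattice is the interval $[G,P]$. Two facets are {\bf adjacent} if they meet in a $(d-2)$-face. A vertex is an {\bf apex} if it is not in the affine hull of the other vertices. We write $T^k$ for the $k$-simplex and call $T^1\times T^{k-1}$ the {\bf $k$-prism}.

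Put $g_1(P)=f_0(P)-d-1$. This number does not increase on passing to a nonempty face or to a quotient. If $g_1(G)=g_1(P)$ for a nonempty face $G$, then every vertex outside $G$ is an apex of $P$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] A vertex that does not maximize an affine function on $P$ has a neighbor at which the function is larger. Hence the vertices in an open halfspace induce a connected graph.
\item[(F2)] (Balinski's theorem for the dual.) The adjacency graph of the facets of a $d$-polytope remains connected when fewer than $d$ facets are deleted.
\item[(F3)] A $d$-polytope with $d+2$ facets is a $(d-a-b)$-fold pyramid over $T^a\times T^b$ for some $1\le a\le b$ with $a+b\le d$, and it has $g_1=ab$; see \cite[\S6.1]{Gr}.
\item[(F4)] A polytope of rank $r$ has at least $\binom rk$ faces of rank $k$.
\end{enumerate}

For $S\subseteq\{0,\dots,d-1\}$, the {\bf flag number} $f_S(P)$ counts the chains of faces whose set of dimensions is $S$. Let $\va,\vb$ be noncommuting variables, and set $\vc=\va+\vb$, $\vd=\va\vb+\vb\va$ and $\ve=\va-\vb$. The {\bf $\vc\vd$-index} of $P$ is
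\[ \Psi(P)=\sum_S f_S(P)\,w_0\cdots w_{d-1},\qquad w_i=\vb\text{ for } i\in S,\quad w_i=\ve\text{ for } i\notin S. \]
It is a polynomial in $\vc$ and $\vd$ \cite{BK}, and our inequalities refer to its coefficients in these two variables. Passing to the dual polytope reverses every monomial. Since $\vc=\ve+2\vb$ and $\vd=\ve\vb+\vb\ve+2\vb\vb$, an inequality between $\vc\vd$-indices implies the same inequality for every flag number.

Write $\sigma_k=\Psi(T^k)$. Let $\partial$ be the derivation with $\partial\vc=\vd$ and $\partial\vd=\vc\vd$, and put $\Pyr(u)=u\vc+\partial u$. This linear operator preserves inequalities.

\begin{lemma}[Ehrenborg and Readdy \cite{ER}]\label{lem:ER}
The pyramid $\Pyr P$ over a polytope $P$ has $\vc\vd$-index $\Pyr\Psi(P)$.
\end{lemma}

\begin{lemma}[Billera and Ehrenborg \cite{BE}]\label{lem:BE}
Every $d$-polytope $P$ satisfies $\Psi(P)\ge\sigma_d$.
\end{lemma}

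By Lemma \ref{lem:ER} and induction, every $\vc\vd$-monomial of degree $k$ has a positive coefficient in $\sigma_k$.

\section{The proof of the inequality}

We first set up a notation for the bounds. For polynomials $p(t)$ of degree at most $d-2$, define $\br{p}_d$ linearly by
\[ \br{t^k}_d=\sigma_k\,\vd\,\sigma_{d-2-k}. \]
We omit the subscript when it is $d$. Clearly $p\ge0$ implies $\br p\ge0$. Put
\[ q=1+t,\qquad \tau^d_s=\sum_{j=2}^s q^{\max(d-j,\,0)}\quad(s\ge1). \]
The definition of $\Pyr$ gives $\Pyr(u\vd v)=\Pyr(u)\vd v+u\vd\Pyr(v)$, and therefore
\begin{equation}\label{eq:pyr}
\Pyr\bigl(\sigma_{d-1}+\br p_{d-1}\bigr)=\sigma_d+\br{qp}.
\end{equation}
Comparing exponents, we also have
\begin{equation}\label{eq:tau}
q\,\tau_s^{d-1}\ge\tau^d_s,\quad\text{with equality if } s\le d-1.
\end{equation}

For a face $G\neq P$ let $\omega(G)=\vb\Psi(P/G)$, and let $\omega(P)=1$. Sorting chains by their smallest face gives $\Psi(P)=\sum_{G\ne\emptyset}\ve^{\dim G}\omega(G)$. Call a set $W$ of vertices a {\bf cap} if $W$ and its complement are nonempty and are strictly separated by a hyperplane. A nonempty face is {\bf inside} $W$ if all its vertices are in $W$, and {\bf crossing} if it has vertices both in $W$ and not in $W$. Define
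\[ N(P,W)=\sum_{G\text{ inside}}\ve^{\dim G}\omega(G),\qquad C(P,W)=\sum_{G\text{ crossing}}\ve^{\dim G-1}\omega(G), \]
and $\ell(P,W)=N(P,W)-\vb\,C(P,W)$. Note that $C(P,W)$ is the $\vc\vd$-index of the section of $P$ by the separating hyperplane.

The recursion in the next proof is a form of Stanley's shelling argument \cite{St}, in the dual language of sweeps used by Lee \cite{Lee}.

\begin{lemma}\label{lem:sweep}
Let $W$ be a cap of a $d$-polytope $P$. If $|W|=1$, then $\ell(P,W)=0$. Otherwise $\ell(P,W)$ is a $\vc\vd$-polynomial and $\ell(P,W)\ge(|W|-1)\,\vd\,\sigma_{d-2}$.
\end{lemma}

\begin{proof}
If $W=\{v\}$, then $N(P,W)=\vb\Psi(P/v)=\vb\,C(P,W)$. Let $|W|\ge2$. Choose a linear height function that is injective on the vertices and for which $W$ consists of the highest ones. Let $v$ be the lowest vertex of $W$. By (F1), the edges going up from $v$ and those going down form complementary caps $W^+$ and $W^-$ of $P/v$. Put $N^\pm=N(P/v,W^\pm)$ and $C=C(P/v,W^+)$, so that $\Psi(P/v)=N^++N^-+\ve C$.

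When $v$ is added to $W\setminus\{v\}$, the face $v$ and the other faces with lowest vertex $v$ become inside, and the latter cease to be crossing. The faces other than $v$ with highest vertex $v$ become crossing. Hence
\begin{align}
\ell(P,W)-\ell(P,W\setminus\{v\})&=\vb\Psi(P/v)+\ve N^+-\vb(N^--N^+)\nonumber\\
&=\vc N^++\vb\ve\,C\ =\ \vc\,\ell(P/v,W^+)+\vd\,C,\label{eq:sweep}
\end{align}
where we used $\vc\vb+\vb\ve=\vd$. Lemma \ref{lem:BE} gives $C\ge\sigma_{d-2}$, and the claim follows by induction on $d$ and $|W|$.
\end{proof}

Now let $d\ge 2$ and fix a facet $F$ of $P$. Vertices not in $F$ are called {\bf outer}. A {\bf lift} of a face $H\subsetneq F$ is a face $K\not\subseteq F$ that has $H$ as a facet. Let $m(H)\geq 1$ be the number of lifts of $H$, which is the number of vertices of $P/H$ outside $F/H$. We record three simple observations.
\begin{enumerate}
\item[(O1)] Distinct lifts of $H$ meet in $H$, so they have no common outer vertex.
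\item[(O2)] Every face $G\not\subseteq F$ containing $H$ contains a lift of $H$, since $G/H$ has a vertex outside $F/H$.
\item[(O3)] If an outer vertex $u$ lies in all facets adjacent to $F$, then $P=\conv(F\cup u)$. Indeed, the inequalities of $F$ and of these facets define that pyramid.
\end{enumerate}
Facets of $F$ have just one lift, so the polynomial
\[ A(P,F)=\sum_{H\subsetneq F}\bigl(m(H)-1\bigr)\,t^{\rk H} \]
has degree at most $d-2$. Identity \eqref{eq:decomp} below is dual to a case of the decomposition theorem of Ehrenborg and Karu \cite{EK}; we include a direct proof.

\begin{proposition}\label{prop:first}
For every facet $F$ of $P$, we have $\Psi(P)\ge\Pyr\Psi(F)+\br{A(P,F)}$.
\end{proposition}

\begin{proof}
For $H\subsetneq F$, let $N_H$, $C_H$, $\ell_H$ be the values of $N$, $C$, $\ell$ for the polytope $P/H$ and the cap of its vertices outside $F/H$. Put $N_F=\ell_F=1$ and $C_F=0$. Sorting the crossing faces by their intersection $K$ with $F$ gives
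\[ C_H=\sum_{H\subsetneq K\subseteq F}\ve^{\rk K-\rk H-1}N_K=\sum_{H\subsetneq K\subseteq F}\ve^{\rk K-\rk H-1}(\ell_K+\vb\,C_K). \]
Iterating this relation, we obtain $C_H=\sum_{H\subsetneq K\subseteq F}\Psi(K/H)\,\ell_K$.

The chains of $P/H$ with no member in $F/H$ have total weight $N_H+\ve C_H=\ell_H+\va C_H$. Sorting the chains of $P$ by their largest member contained in $F$, we get
\[ \Psi(P)=\ell_\emptyset+\va C_\emptyset+\sum_{\emptyset\ne H\subseteq F}\Psi(H)\,\vb\,(\ell_H+\va C_H)=\ell_\emptyset+\sum_{\emptyset\ne K\subseteq F}\pi(K)\,\ell_K, \]
where $\pi(K)=\va\Psi(K)+\Psi(K)\vb+\sum_{\emptyset\ne H\subsetneq K}\Psi(H)\vb\va\Psi(K/H)$ depends only on $K$. For the pyramid with base $K$, all $\ell_H$ with $H\ne K$ vanish, so $\pi(K)=\Psi(\Pyr K)$. Taking $\Pyr\emptyset$ to be a point, we have shown that
\begin{equation}\label{eq:decomp}
\Psi(P)=\Pyr\Psi(F)+\sum_{H\subsetneq F}\Psi(\Pyr H)\,\ell_H.
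\end{equation}
By Lemmas \ref{lem:BE} and \ref{lem:sweep}, the term of $H$ is zero if $m(H)=1$, and is at least $(m(H)-1)\br{t^{\rk H}}$ otherwise.
\end{proof}

It remains to bound $A(P,F)$. Call a facet {\bf largest} if no facet has more vertices. \emph{Until the end of the proof of Proposition \ref{prop:key}, $P$ has $d+s$ vertices and $F$ is a largest facet, with $d+g$ vertices.} Thus there are $m=s-g$ outer vertices, and every facet $G$ has $g_1(G)\le g$.

A pair $\{u,v\}$ of outer vertices is an {\bf $r$-link} if $F$ has a face $H$ with $\rk H\ge r$ such that $\conv(H\cup u)$ and $\conv(H\cup v)$ are both faces of $P$. We call $H$ a {\bf witness}. For $r\le0$ every pair is an $r$-link, with witness $\emptyset$.

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge of a face $G$, with $u$ and $v$ outer, and let $Z$ consist of $u$, $v$ and the vertices of $G\cap F$. Then $\{u,v\}$ is an $r$-link for $r=\dim\aff Z-1-g_1(G)$. In particular, if $G$ is a facet adjacent to $F$, then $\{u,v\}$ is a $(d-g-2)$-link.
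\end{lemma}

\begin{proof}
If $G$ is a simplex, then $G\cap F$ is a witness. Otherwise, by induction on $\dim G$, it suffices to find a facet $G'$ of $G$ that contains $uv$ and for which the value of $r$ is no smaller. If $G'$ misses $k$ vertices of $G$, then $g_1(G')=g_1(G)-(k-1)$. So we need $\dim\aff Z$ to drop by at most $k-1$.

If $G$ has a vertex not in $Z$, take $G'\supseteq uv$ missing that vertex. Then $Z$ loses at most $k-1$ points. If all vertices of $G$ are in $Z$, then $\dim\aff Z$ drops by exactly one, and we need $k\ge2$. Such a facet exists, since otherwise every vertex other than $u$ and $v$ would be an apex of $G$, and $G$ would be a simplex.
\end{proof}

For $\lambda\ge2$, call a facet $G\ne F$ {\bf $\lambda$-near} if $\rk(G\cap F)\ge d-\lambda$. Let $Y_\lambda$ be the set of outer vertices of $\lambda$-near facets. Then $Y_2\subseteq Y_3\subseteq\cdots$.

\begin{lemma}\label{lem:near}
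For every $\lambda\ge2$, the $(d-g-\lambda)$-links form a connected graph on $Y_\lambda$, and $|Y_\lambda|\ge\min(m,\lambda+1)$.
\end{lemma}

\begin{proof}
Both claims are trivial for $\lambda\ge d$, so let $\lambda<d$. In this proof a link means a $(d-g-\lambda)$-link.

We first show that links connect the outer vertices of a single $\lambda$-near facet $G$. If $G$ is adjacent to $F$, this follows from (F1) and Lemma \ref{lem:edge}. Otherwise let $H=G\cap F$ and choose a lift $K\subsetneq G$ of $H$. Call an edge $uv$ of $G$ with outer endpoints \emph{transversal} if $v\notin\aff(H\cup u)$. By Lemma \ref{lem:edge}, transversal edges are links.

Choose affine functions $\alpha,\beta$ that are nonnegative on $P$ and vanish there exactly on $F$ and on $K$, respectively. Let $u\notin K$ be an outer vertex of $G$. The function $\beta(u)\alpha-\alpha(u)\beta$ vanishes on $H\cup u$ and is positive at the outer vertices of $K$. By (F1) it is positive at some neighbor $v$ of $u$ in $G$. Then $v$ is outer, $uv$ is transversal, and $\beta/\alpha$ is smaller at $v$ than at $u$. Repeating this step, we join $u$ to an outer vertex of $K$ by links.

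The outer vertices of $K$ are also connected by links. If $g_1(K)<g$, then the edges between them are links by Lemma \ref{lem:edge}, and (F1) applies. If $g_1(K)=g$, then any vertex of $G$ outside $K$ is an apex of $G$, and it is joined to all of them by transversal edges. This settles the case of a single facet.

Two adjacent facets other than $F$ share an outer vertex. So for the first claim it remains to show that the adjacency graph of the $\lambda$-near facets is connected. Let $H$ be a face of $F$ of rank $d-\lambda$. By (F2) applied to $P/H$, the facets other than $F$ that contain $H$ form a connected graph, and one of them is adjacent to $F$. Moreover, any two adjacent facets of $F$ contain a common such $H$. Hence all facets adjacent to $F$ lie in one component, and so do all $\lambda$-near facets.

For the second claim, suppose that $|Y_\lambda|\le\lambda$, and consider the $d$-polytope $P'=\conv(F\cup Y_\lambda)$. A facet $G'\ne F$ of $P'$ has at most $\lambda$ outer vertices, so $H=G'\cap F$ has rank at least $d-\lambda$. All facets of $P$ containing $H$ therefore lie in $P'$. Since $\dim P/H\ge1$, these facets cover the vertices of $P/H$. Thus the inequality defining $G'$, which is tight on $H$, is valid on all of $P$. It follows that $P=P'$ and $|Y_\lambda|=m$.
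\end{proof}

The next proposition is the key step in both of our inequalities.

\begin{proposition}\label{prop:key}
Assume $m\ge2$. Define $n=n(F)$ so that $d-n$ is the maximum rank of a face of $F$ with at least two lifts. Then $2\le n\le\min(d,g+2)$, and
\[ A(P,F)\ \ge\ q^{d-n}+\tau^d_{s-1}-\tau^d_{g+1}. \]
If $n=g+2\ge3$, then some largest facet of $P$ has a quotient that is a $(g+1)$-prism.
\end{proposition}

\begin{proof}
Since $m(\emptyset)=m\geq 2$ and facets of $F$ have one lift, $2\le n\le d$. Fix a face $H_0$ of $F$ of rank $d-n$ with $m(H_0)\ge2$. In the $n$-polytope $\bar P=P/H_0$, each vertex of the facet $\bar F=F/H_0$ has exactly one outer neighbor.

\smallskip\noindent\emph{Step 1: $H_0$ has two distinct lifts $K_1,K_2$, each lying in a facet adjacent to $F$.}
If $n=2$, then $\bar P$ is a polygon with at least four vertices, and we take the outer neighbors of the two ends of $\bar F$. Let $n\ge3$, and suppose that every facet of $\bar P$ adjacent to $\bar F$ has only one outer vertex. Two adjacent facets of $\bar F$ share a vertex, so the corresponding facets of $\bar P$ have the same outer vertex. By (O3), $\bar P$ is then a pyramid over $\bar F$, a contradiction. So for $n\ge3$ a single facet $F'$ adjacent to $F$ contains two lifts of $H_0$.

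\smallskip\noindent\emph{Step 2: the bound on $n$.}
We may assume $n\ge3$. The polytope $Q=F'/H_0$ has dimension $p=n-1\ge2$, and it has $\mu\ge2$ vertices outside its facet $E=Q\cap\bar F$. If $\mu>p$, then $f_0(Q)>2p$. If $\mu\le p$, then each outer vertex has at least $p-\mu+1$ neighbors in $E$, and these sets of neighbors are disjoint. Hence
\[ f_0(Q)\ge\mu(p-\mu+2)\ge2p. \]
In both cases $p-1\le g_1(Q)\le g_1(F')\le g$, that is, $n\le g+2$.

Suppose that $n=g+2$. Then $F'$ is a largest facet and $f_0(Q)=2p$, so the outer vertices of $Q$ are simple and pairwise adjacent. Fix one of them, $u$. A facet of $Q$ other than $E$ that misses $u$ contains an outer vertex $v$. It is the unique facet through $v$ that misses the edge $uv$, and so it contains all outer vertices except $u$. Thus there is exactly one such facet, and $Q$ has $p+2$ facets. No vertex of $Q$ is adjacent to all the others, so $Q$ has no apex. By (F3), $Q=T^a\times T^b$ with $a+b=p$ and $ab=p-1$. Hence $Q$ is a $p$-prism.

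\smallskip\noindent\emph{Step 3: the forest.}
The sets of outer vertices of $K_1$ and of $K_2$ are disjoint subsets of $Y_2$. By (F1) and Lemma \ref{lem:edge}, each is spanned by a tree of $(d-g-2)$-links. Using Lemma \ref{lem:near}, attach the other outer vertices to these two trees one at a time: first those of $Y_2$ by $(d-g-2)$-links, then those of $Y_3$ by $(d-g-3)$-links, and so on. We obtain a forest with two components $\Gamma_1,\Gamma_2$ and $m-2$ edges, which we number in order of construction. For $1\le j\le m-2$ we have $|Y_{j+1}|\ge j+2$. Hence the $j$-th edge has a witness $H_j$ with
\[ \rk H_j\ge\max(d-g-j-1,\,0). \]

Let $H\subsetneq F$ be a face, and let $c_i$ be the number of edges of $\Gamma_i$ whose witness contains $H$. If $c_i>0$, these edges cover at least $c_i+1$ vertices $v$ of $\Gamma_i$, and each $\conv(H\cup v)$ is a lift of $H$. So $m(H)\ge c_1+c_2+1$ in all cases. If moreover $H\subseteq H_0$, then by (O2) each $K_i$ contains a lift of $H$. For both values of $i$ there are then at least $c_i+1$ lifts whose outer vertices all lie in $\Gamma_i$, and so $m(H)\ge c_1+c_2+2$. Therefore
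\[ m(H)-1\ \ge\ \#\{\,j: 0\le j\le m-2,\ H\subseteq H_j\,\}. \]
Summing over $H$ and using (F4), we obtain
\[ A(P,F)\ge\sum_{j=0}^{m-2}q^{\rk H_j}\ge q^{d-n}+\sum_{i=g+2}^{s-1}q^{\max(d-i,\,0)}. \qedhere \]
\end{proof}

We can now prove the first main result. Since $\tau^d_s$ increases with $s$, it implies the statement in the introduction.

\begin{theorem}\label{thm:main}
Every $d$-polytope $P$ with $d+s$ vertices satisfies
\[ \Psi(P)\ \ge\ \sigma_d+\br{\tau^d_s}. \]
For $1\le s\le d$, the right-hand side equals $\Psi(M(s,d-s))$.
\end{theorem}

\begin{proof}
Put $D(P)=\Psi(P)-\sigma_d-\br{\tau_s^d}$. This is zero for $d=1$. Let $d\ge2$, and let $F$ be a largest facet, with $(d-1)+(g+1)$ vertices. We claim that $A(P,F)\ge\tau^d_s-\tau^d_{g+1}$. If $s=g+1$, the right-hand side is zero. Otherwise the claim follows from Proposition \ref{prop:key}, because $n\le\min(d,s)$. Together with Proposition \ref{prop:first}, \eqref{eq:pyr} and \eqref{eq:tau}, this gives
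\begin{equation}\label{eq:mono}
D(P)\ge\Pyr D(F)\quad\text{for every largest facet }F.
\end{equation}
Hence $D(P)\ge0$ by induction on $d$.

Now let $P$ be the $s$-prism, $s\ge2$, and let $F$ be a facet that is an $(s-1)$-prism. Since $P$ is simple, $\ell_H=0$ in \eqref{eq:decomp} for $H\ne\emptyset$. There are two outer vertices, so $\ell_\emptyset=\vd\sigma_{s-2}$ by \eqref{eq:sweep}. As $\tau^s_s=q\tau^{s-1}_{s-1}+1$, induction gives $\Psi(P)=\sigma_s+\br{\tau_s^s}_s$. The formula for $M(s,d-s)$ follows from \eqref{eq:pyr} and \eqref{eq:tau}.
\end{proof}

The term $\br p$ contributes to $f_k$ the coefficient of $t^k$ in $qp$. For $s\le d$, the theorem therefore contains Xue's inequality
\[ f_k(P)\ge\binom{d+1}{k+1}+\sum_{j=2}^s\binom{d+1-j}{k}=\phi_k(d+s,d). \]

\section{The inequality for polytopes with at least $d+3$ facets}

In this section we also need the dual form of Proposition \ref{prop:first}. Let $x$ be a vertex of a $d$-polytope $P$. If $x$ lies in a face $K$ and is not an apex of $K$, then at least two facets of $K$ miss $x$. Since duality reverses monomials, we get
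\begin{equation}\label{eq:dual}
\Psi(P)\ge\Pyr\Psi(P/x)+\Bigl\langle\sum_K t^{\dim K-2}\Bigr\rangle,
\end{equation}
where the sum is over all such faces $K$. We use this to handle the exceptional case of Proposition \ref{prop:key}.

\begin{lemma}\label{lem:slack}
Let $P$ be a $d$-polytope with $d+s$ vertices and at least $d+3$ facets, and suppose that $P/H$ is an $s$-prism for some face $H$. Then $s<d$ and
\[ \Psi(P)\ge\sigma_d+\br{\tau^d_s+q^{d-2}-q^{d-s-1}}. \]
\end{lemma}

\begin{proof}
The face $H$ has rank $d-s$ and misses at least $2s$ vertices. So it has exactly $d-s$ vertices. They are not all apices of $P$, since otherwise $P=M(s,d-s)$ would have $d+2$ facets. Choose a vertex $x$ of the simplex $H$ that is not an apex of $P$, and let $H'$ be the facet of $H$ opposite to $x$. The $(s+1)$-polytope $Q=P/H'$ has at least $2s+1$ vertices, so its vertices correspond bijectively to those of $P$ outside $H'$. Thus $x$ is not an apex of $Q$, it is adjacent to all other vertices of $Q$, and $Q/x=T^1\times T^{s-1}$.

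Label the vertices of $T^{s-1}$ by $1,\dots,s$. A nonempty set $I$ of labels gives a face $T^1\times\conv I$ of $Q/x$, and hence a face $K_I\ni x$ of $Q$ of dimension $|I|+1$. Write $K_{\{i\}}=\conv\{x,u_i,v_i\}$, and regard the vertices of $Q$ as vectors in $\R^{s+2}$. The linear spans of the $s$ facets $K_I$ with $|I|=s-1$ contain a common $2$-dimensional subspace $\Pi\ni x$. The span of $K_{\{i\}}$ is the intersection of $s-1$ of these hyperplanes, so it contains $\Pi$. Hence the span of $u_i,v_i$ meets $\Pi$ in a line $L_i$.

If all the $L_i$ were equal, the vectors $u_i,v_i$ would span at most $s+1$ dimensions, and $x$ would be an apex. So the labels split into two nonempty parts, of sizes $r$ and $s-r$, with $L_i\ne L_j$ whenever $i$ and $j$ are in different parts. If $I$ contains such a pair, then $x\in L_i+L_j$, so $x$ is not an apex of $K_I$. For $k\ge2$, the number of these sets $I$ of size $k$ is
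\[ \binom sk-\binom rk-\binom{s-r}k\ \ge\ \binom sk-\binom{s-1}k=\binom{s-1}{k-1}. \]
Now \eqref{eq:dual} gives $\Psi(Q)\ge\sigma_{s+1}+\br{q\tau^s_s+q^{s-1}-1}_{s+1}$. Repeated use of \eqref{eq:dual} also gives $\Psi(P)\ge\Pyr^{d-s-1}\Psi(Q)$. The claim follows from \eqref{eq:pyr} and \eqref{eq:tau}.
\end{proof}

\begin{theorem}\label{thm:refined}
Let $d\ge3$. Every $d$-polytope $P$ with $d+s$ vertices and at least $d+3$ facets satisfies
\[ \Psi(P)\ \ge\ \sigma_d+\br{q^{d-2}+\tau^d_{s-1}}. \]
For $3\le s\le d+1$, equality holds for the $(d+1-s)$-fold pyramid over the $(s-1)$-pentasm.
\end{theorem}

\begin{proof}
Cutting off a simple vertex of a $k$-polytope changes each flag number by an amount that does not depend on the polytope. This operation turns $T^k$ into the $k$-prism, so it adds $\br{\tau^k_k}_k$ to the $\vc\vd$-index. The $k$-pentasm therefore has $\vc\vd$-index $\sigma_k+\br{q^{k-2}+\tau_k^k}_k$, and the last assertion follows from \eqref{eq:pyr} and \eqref{eq:tau}.

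We prove the inequality by induction on $d$, using \eqref{eq:pyr} and \eqref{eq:tau} without further mention. For $d=3$ it holds because $\Psi(P)=\sigma_3+\br{s-1+(f_2(P)-4)t}$. Let $d\ge4$, and let the largest facets have $d+g$ vertices. If $s=g+1$, then $P$ is a pyramid whose base has at least $d+2$ facets, and the inductive hypothesis applies. So let $s\ge g+2$. By Propositions \ref{prop:first} and \ref{prop:key}, every largest facet $F$ satisfies
\begin{equation}\label{eq:step}
\Psi(P)\ge\Pyr\Psi(F)+\br{q^{d-n(F)}+\tau^d_{s-1}-\tau^d_{g+1}}.
\end{equation}
If $n(F)=2$, we finish by applying Theorem \ref{thm:main} to $F$. We may thus assume that $n(F)\ge3$ for every largest facet $F$. In other words,
\begin{equation}\label{eq:star}
\text{each $(d-3)$-face of a largest facet has exactly one lift.}
\end{equation}

\noindent\emph{Case 1: every largest facet has at least $d+2$ facets.}
If $n(F)\le g+1$ for some largest facet $F$, then the inductive hypothesis gives $\Pyr\Psi(F)\ge\sigma_d+\br{q^{d-2}+\tau^d_g}$. Since $q^{d-n(F)}\ge\tau^d_{g+1}-\tau^d_g$, the result follows from \eqref{eq:step}. Otherwise $n(F)=g+2$ for all largest facets. By Proposition \ref{prop:key}, we can choose a largest facet $F$ with a $(g+1)$-prism as a quotient. Lemma \ref{lem:slack}, applied to $F$, gives
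\[ \Pyr\Psi(F)\ge\sigma_d+\br{\tau^d_{g+1}+q^{d-2}-q^{d-g-2}}, \]
and the result again follows from \eqref{eq:step}.

\smallskip\noindent\emph{Case 2: some largest facet $F$ has at most $d+1$ facets.}
Suppose first that $F$ is a pyramid with base $E$. Since $F$ is largest, the other facet of $P$ through $E$ is a pyramid $\conv(E\cup u)$. Every other facet of $F$ meets $E$ in a $(d-3)$-face $H$, whose only lift is $\conv(H\cup u)$. By (O2), all facets adjacent to $F$ contain $u$. Then (O3) contradicts $s\ge g+2$.

So by (F3), $F=T^a\times T^b$ with $1\le a\le b$ and $a+b=d-1$; in particular $b\ge2$. Let $E_0,\dots,E_b$ be the products of $T^a$ with the facets of $T^b$, and let $F_j\neq F$ be the other facet of $P$ through $E_j$. Each $E_j$ has $d$ facets and
\[ (a+1)b=2d-4+(a-1)(b-2)\ge 2d-4 \]
vertices. By \eqref{eq:star} and (O2), the lift of a facet of $E_j$ is the intersection of $F_j$ with another facet adjacent to $F$. Hence, if $F_j$ has only $d+1$ facets, then all its neighbors are equal or adjacent to $F$.

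This cannot hold for every $j$. Indeed, $P$ has a facet that is neither equal nor adjacent to $F$, and deleting the remaining $a+1<d$ neighbors of $F$ would separate it from $F,F_0,\dots,F_b$, contrary to (F2). So some $F'=F_j$ has at least $d+2$ facets. It is not a pyramid over $E=E_j$, so it has $(d-1)+s'$ vertices with $d-1\le s'\le g+1\le s-1$. By the inductive hypothesis,
\[ \Pyr\Psi(F')\ge\sigma_d+\br{q^{d-2}+\tau^d_{s'-1}}. \]
In view of Proposition \ref{prop:first}, it suffices to show that
\[ A(P,F')\ \ge\ \tau^d_{s-1}-\tau^d_{s'-1}=\begin{cases}s-s'&\text{if } s'\ge d,\\ s-s'+t&\text{if } s'=d-1.\end{cases} \]
The constant term of $A(P,F')$ is $s-s'$, so only the coefficient of $t$ in the case $s'=d-1$ is in question.

In that case $F'$ has exactly two vertices $u,v$ outside $E$. It also has a facet $J$ that is neither equal nor adjacent to $E$. Necessarily $J=\conv(H\cup\{u,v\})$, where $H=J\cap E$ has dimension $d-4\ge0$. In the $3$-polytope $P/H$, the polygon $F'/H$ has the disjoint edges $E/H$ and $J/H$, so it is not a triangle. If $P/H$ were a pyramid over $F'/H$, its apex would be a vertex of $F/H$ of degree at least four, contrary to \eqref{eq:star}. Hence $H$ has at least two lifts with respect to $F'$. By (O1) and (O2), so does each vertex of $H$. Thus $t$ has a positive coefficient in $A(P,F')$.
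\end{proof}

Combining the case $s=d+1$ with (F3), we obtain the following.

\begin{corollary}\label{cor:2d+1}
Let $P$ be a $d$-polytope with $2d+1$ vertices, where $d\ge3$. Then $\Psi(P)$ is at least the $\vc\vd$-index of the $d$-pentasm, or $P$ is a $(d-a-b)$-fold pyramid over $T^a\times T^b$ with $ab=d$ and $a,b\ge2$. In particular, if $d$ is prime, the pentasm minimizes every coefficient.
\end{corollary}

\section{Treatment of equality}

Call a $\vc\vd$-monomial of degree $d$ {\bf ordinary} if it is not $\vc^d$, $\vd\vc^{d-2}$ or $\vc^{d-2}\vd$.

\begin{theorem}\label{thm:equality}
Let $d\ge4$ and $2\le s\le d$, and let $P\ne M(s,d-s)$ be a $d$-polytope with $d+s$ vertices. Then every ordinary monomial has a strictly larger coefficient in $\Psi(P)$ than in $\Psi(M(s,d-s))$.
\end{theorem}

\begin{proof}
We must show that every ordinary monomial occurs in the polynomial $D(P)$ from the proof of Theorem \ref{thm:main}.

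Suppose that $P$ has at least $d+3$ facets. We claim that $D(P)\ge\br{tq^{d-3}}$. For $s\ge3$, this holds because Theorem \ref{thm:refined} gives $D(P)\ge\br{q^{d-2}-q^{d-s}}$. For $s=2$, Theorem \ref{thm:main} applied to the dual polytope gives $\Psi(P^*)\ge\sigma_d+\br{q^{d-2}+q^{d-3}}$, and the claim follows by reversing monomials. Every ordinary monomial has a letter $\vd$ that is not its first letter. Since all coefficients of each $\sigma_k$ are positive, it occurs in $\br{tq^{d-3}}$.

Otherwise, by (F3), $P$ is a multifold pyramid over $T^a\times T^b$ with $a,b\ge2$. Passing repeatedly to a largest facet, we can remove the apices and then reduce the larger factor until we reach $T^2\times T^2$. We have
\[ \Psi(T^2\times T^2)=\vc^4+7\vd\vc^2+9\vc\vd\vc+4\vc^2\vd+10\vd^2,\qquad D(T^2\times T^2)=\vc\vd\vc+\vd^2. \]
So \eqref{eq:mono} gives $D(P)\ge\Pyr^{d-4}(\vc\vd\vc+\vd^2)$.

The ordinary monomials of degree four are $\vc\vd\vc$ and $\vd^2$. It remains to check that each ordinary monomial $w$ of degree at least five occurs in $\Pyr(w')$ for some ordinary $w'$. It occurs in $\Pyr(w')$ whenever $w'$ arises from $w$ by deleting a $\vc$ or by replacing a $\vd$ with $\vc$. If $w$ has at least three letters $\vd$, replace one of them. If it has two, delete any $\vc$. If it has one, delete a $\vc$ from a longest run. In each case $w'$ is ordinary.
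\end{proof}

Every flag number other than $f_\emptyset$, $f_0$ and $f_{d-1}$ involves the coefficient of some ordinary monomial with positive weight. So for $d\ge4$, equality in any one of these flag numbers also characterizes the triplex.

\begin{remark}
The range $s\le d$ in which a single polytope minimizes the whole $\vc\vd$-index cannot be extended in general. If $d\ge6$ is composite, a minimizer with $2d+1$ vertices would have $d+2$ facets, whereas the pentasm is the only minimizer of the number of edges \cite{PUY}. The inequalities of Theorems \ref{thm:main} and \ref{thm:refined} hold for any number of vertices, but we do not claim that they are sharp beyond the stated ranges. We leave open whether the face number bound of \cite{PW} for $2d+2$ to $3d-1$ vertices extends to the $\vc\vd$-index. We also leave open whether our theorems hold for Gorenstein* lattices, as Lemma \ref{lem:BE} does \cite{EK}.
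\end{remark}

\end{document}
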